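\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\one}{\mathbf{1}}

\title{Shelah's cube lemma and Ramsey numbers of cliques versus stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(r,d)$ be the Ramsey number in Shelah's cube lemma with $r$ colors in dimension $d$. We prove that $f(r,d)\ge 2^{(\log r)^{3^{d-1}-o(1)}}$ for every fixed $d\ge2$, and that $f(2,d)$ is at least triply exponential in $d^{1-o(1)}$. For the grid Ramsey number $G(r)=f(r,2)$ we improve both known bounds:
\[
2^{c(\log r/\log\log r)^3}\le G(r)\le (r/2)^{\binom{r+1}{2}}\,2^{O(r\log^2 r)}.
\]
The upper bound solves a problem of Conlon, Fox and Sudakov. Earlier work had improved Shelah's 1988 bound only by a factor $1-o(1)$. We also connect the cube lemma to hypergraph Ramsey numbers of cliques versus stars. This raises the lower bound for $R(K_4^{(3)},S_n^{(3)})$ from $2^{c\log^2 n}$ to $2^{(\log n)^{3-o(1)}}$, and gives the exponent $3^{d-1}-o(1)$ in uniformity $2d-1$.
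\end{abstract}

\section{Introduction}

\subsection{Background}

Let $X_1,\dots,X_d$ be finite sets. A \emph{box} is a tuple $e=(e_1,\dots,e_d)$ in which each $e_i$ is a two-element subset of $X_i$. Write $e_{-i}$ for this tuple with $e_i$ omitted. An \emph{$r$-coloring} consists of a map
\[
c_i(\,\cdot\,;e_{-i})\colon X_i\to[r]
\]
for every $i$ and every choice of $e_{-i}$. It \emph{separates} the box $e$ if, for some $i$, the map $c_i(\,\cdot\,;e_{-i})$ gives different colors to the two elements of $e_i$. It is \emph{separating} if it separates every box.

Shelah's cube lemma states that no separating $r$-coloring exists when $X_1=\dots=X_d=[N]$ and $N$ is large. Let $f(r,d)$ be the least such $N$. The lemma is the main step in Shelah's primitive recursive bound for the Hales--Jewett theorem~\cite{Sh}. His proof bounds $f(r,d)$ by a tower of height $O(d)$.

The number $G(r)=f(r,2)$ is the \emph{grid Ramsey number}. It is the least $N$ such that every $r$-edge-coloring of $K_N\square K_N$ contains a rectangle in which opposite sides have equal colors. Shelah proved $G(r)\le r^{\binom{r+1}{2}}+1$, and Graham, Rothschild and Spencer~\cite{GRS} asked whether $G(r)$ is polynomial. The best previous bounds, for large $r$, were
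\begin{equation}\label{eq:oldG}
2^{c(\log r)^{5/2}/\sqrt{\log\log r}}\le G(r)\le\Big(1-\frac{1}{128r^2}\Big)r^{\binom{r+1}{2}}.
\end{equation}
The lower bound is due to Conlon, Fox, Lee and Sudakov~\cite{CFLS}. The upper bound is due to Mili\'cevi\'c~\cite{Mi}, following Gy\'arf\'as~\cite{Gy} and Corsten~\cite{Co}. Conlon, Fox and Sudakov~\cite[Problem~3.27]{CFS} asked for a proof that $G(r)=o(r^{\binom{r+1}{2}})$. For $d\ge3$ we know of no lower bound in the literature beyond $f(r,d)\ge G(r)$.

For $\ell$-uniform hypergraphs $H_1,H_2$, let $R(H_1,H_2)$ be the least $N$ such that every red/blue coloring of $K_N^{(\ell)}$ has a red $H_1$ or a blue $H_2$. The \emph{star} $S_n^{(\ell)}$ has a core $C$ of $\ell-2$ vertices and $n$ further vertices. Its edges are the sets $C\cup\{u,v\}$, where $u,v$ are two of the further vertices. Conlon, Fox, He, Mubayi, Suk and Verstra\"ete~\cite{CFHMSV} proved
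\begin{equation}\label{eq:oldstar}
2^{c\log^2 n}\le R(K_4^{(3)},S_n^{(3)})\le 2^{c'n^{2/3}\log n}.
\end{equation}
They proved the same bounds for $\gr(n)$, the least $N$ such that every red/blue coloring of $K_N\square K_N$ has a red rectangle or a blue $K_n$. These have remained the best bounds; see~\cite{HMPRS}. The authors of~\cite{CFHMSV} noted the resemblance between the lower bounds in \eqref{eq:oldG} and \eqref{eq:oldstar}, but found no connection between the two problems.

\subsection{Results}

Logarithms are to base $2$ unless written $\ln$.

\begin{theorem}\label{thm:lower}
For every $d\ge2$ there is $c_d>0$ such that, for all large $r$,
\[
\log f(r,d)\ge c_d\,\frac{(\log r)^{3^{d-1}}}{(\log\log r)^{(3^d-3)/2}}.
\]
In particular, $G(r)\ge 2^{c(\log r/\log\log r)^3}$.
\end{theorem}

\begin{theorem}\label{thm:two}
For all large $d$, we have $f(2,d)>2^{2^{2^{d/(\log d)^2}}}$.
\end{theorem}

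\begin{theorem}\label{thm:star}
For every $d\ge2$ there is $c'_d>0$ such that, for all large $n$,
\[
\log R\big(K_{2d}^{(2d-1)},S_n^{(2d-1)}\big)\ge c'_d\,\frac{(\log n)^{3^{d-1}}}{(\log\log n)^{(3^d-3)/2}}.
\]
In particular, $R(K_4^{(3)},S_n^{(3)})\ge 2^{c(\log n/\log\log n)^3}$. The same bound holds for $\gr(n)$.
\end{theorem}

\begin{theorem}\label{thm:upper}
$G(r)\le (r/2)^{\binom{r+1}{2}}\,2^{O(r\log^2 r)}$.
\end{theorem}

Theorem~\ref{thm:upper} saves a factor $2^{(1/2-o(1))r^2}$ over Shelah's bound, and so solves the problem from~\cite{CFS}.

The lower bounds rest on a new property of a coloring of Mubayi~\cite{Mu}, in the variant used in~\cite{CFLS}. Let $Q$ be a finite set. For distinct $x,x'\in Q^b$, let $D=\{j:x_j\ne x'_j\}$ and $i=\min D$. The \emph{type} of the pair $\{x,x'\}$ is
\[
\big(D,\{x_i,x'_i\}\big).
\]
When $Q=\{0,1\}^b$ there are $2^{b^2}$ vertices and at most $2^{3b}$ types. For a set $S$ of types, let $\Gamma_S$ be the graph on $Q^b$ whose edges are the pairs with type in $S$.

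\begin{theorem}\label{thm:chi}
If $|S|\le s$ and $s\ge2$, then $\chi(\Gamma_S)\le 2^{O(\log^3 s)}$. The implied constant is absolute.
\end{theorem}

The previous bound was $2^{3\sqrt{s\log s}}$, from~\cite{CFLS}. Quasipolynomial growth in $s$ is necessary, because all $2^{3b}$ types together give a clique of order $2^{b^2}$.

We do not decide whether $\gr(n)\ge2^{n^c}$ for some $c>0$, which is Problem~5.1 of~\cite{CFHMSV}, and we do not improve the upper bound in \eqref{eq:oldstar}. Proposition~\ref{prop:grid} shows that lowering its exponent $2/3$ would give $G(r)\le2^{O(r^{2-c})}$, which is much stronger than Theorem~\ref{thm:upper}.

\section{Unions of few types have small chromatic number}

Theorem~\ref{thm:chi} reduces to a statement about set systems. Its proof samples at geometrically decreasing rates, as in the isolation argument of Valiant and Vazirani~\cite{VV}. A set may have exponentially many neighbors, so we cannot take a union bound over them. The disjointness condition below lets us instead check that a sample works at each endpoint separately.

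\begin{lemma}\label{lem:sets}
Let $n\ge2$, let $|M|\le n$, and let $\mathcal D$ be a family of at most $n$ subsets of $M$. Join distinct sets $U,U'\subseteq M$ if there is $D\in\mathcal D$ with
\begin{equation}\label{eq:adj}
U\setminus D=U'\setminus D\qquad\text{and}\qquad U\cap U'\cap D=\emptyset .
\end{equation}
The resulting graph has chromatic number at most $2^{O(\log^3 n)}$.
\end{lemma}

\begin{proof}
Put $J=\lfloor\log n\rfloor$ and $w=4\lceil\log n\rceil$. A \emph{sample} is a random sequence $(T_0,\dots,T_J)$, where $T_j$ contains each element of $M$ independently with probability $2^{-j}$. Thus $T_0=M$. Call the sample \emph{good for $U$} if the following hold for all $D\in\mathcal D$ and $0\le j\le J$, where $\mu=2^{-j}|U\cap D|$:
\begin{itemize}
\item[(a)] if $\mu\le2w$, then $|U\cap D\cap T_j|\le12w$;
\item[(b)] if $\mu\ge w$, then $U\cap D\cap T_j\ne\emptyset$.
\end{itemize}
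For fixed $U,D,j$, condition (a) fails with probability at most $(2ew/12w)^{12w}\le2^{-w}$. Condition (b) fails with probability at most $e^{-w}$. There are at most $n^2$ pairs $(D,j)$, so a sample fails to be good for $U$ with probability at most $2n^2\,2^{-w}\le1/2$. By a union bound over the at most $2^n$ sets $U$, we can fix $n+1$ samples such that every $U$ has a good sample among them.

By greedy coloring, there is a coloring $\psi$ of the subsets of $M$, with at most $(n+1)^{24w}$ colors, such that
\[
\psi(W)\ne\psi(W')\quad\text{whenever}\quad 1\le|W\triangle W'|\le24w .
\]
Color $U$ by the index of its first good sample $(T_0,\dots,T_J)$, together with the sequence $(\psi(U\cap T_j))_{0\le j\le J}$. This uses at most $(n+1)^{1+24w(J+1)}=2^{O(\log^3n)}$ colors.

Suppose that $U\ne U'$ satisfy \eqref{eq:adj} and have the same first good sample. By \eqref{eq:adj}, the set $U\triangle U'$ is the disjoint union of $U\cap D$ and $U'\cap D$. We may assume $u:=|U\cap D|\ge|U'\cap D|$, and then $u\ge1$. Let $j\ge0$ be least with $2^{-j}u\le2w$. We have $j\le J$, since $2^{-J}n<2$.

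Applying (a) to both $U$ and $U'$ gives $|(U\triangle U')\cap T_j|\le24w$. Also $U\cap D\cap T_j\ne\emptyset$: this is clear if $j=0$, and otherwise $2^{-j}u>w$, so (b) applies. Hence $\psi(U\cap T_j)\ne\psi(U'\cap T_j)$, and the coloring is proper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
For each type $(D,\{a,a'\})\in S$, mark the elements $(\min D,a)$ and $(\min D,a')$ of $[b]\times Q$. Let $M$ be the set of marked elements, so $|M|\le2s$. Put
\[
U(x)=M\cap\{(j,x_j):j\in[b]\},\qquad \widehat D=M\cap(D\times Q).
\]
Let $\mathcal D$ consist of the sets $\widehat D$ arising from types in $S$.

Suppose that $\{x,x'\}$ has type $(D,\{a,a'\})\in S$. The vectors $x,x'$ agree outside $D$ and differ at every coordinate of $D$. Therefore $U(x)$ and $U(x')$ satisfy \eqref{eq:adj} with $\widehat D$. They are distinct, because $(i,x_i)\in U(x)\setminus U(x')$ for $i=\min D$. So $x\mapsto U(x)$ is a homomorphism from $\Gamma_S$ to the graph of Lemma~\ref{lem:sets}, with $n=2s$.
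\end{proof}

From now on fix an integer $C_0\ge3$ such that, with
\[
\lambda(s)=C_0\lceil\log s\rceil^3\qquad(s\ge2),
\]
every graph $\Gamma_S$ with $|S|\le s$ has a proper coloring by strings of $\lambda(s)$ bits.

\section{Lower bounds for the cube lemma}

Say that $(m_1,\dots,m_d)$ is \emph{$k$-solvable} if the sets $X_i=\{0,1\}^{m_i}$ have a separating coloring with colors in $\{0,1\}^k$. This property is preserved by decreasing any $m_i$, by increasing $k$, and by adding coordinates.

We use the following standard Reed--Solomon fingerprints.

\begin{lemma}\label{lem:RS}
For all $m,k\ge1$ there are maps $h_t\colon\{0,1\}^m\to\{0,1\}^k$, indexed by $t\in\{0,1\}^k$, such that any distinct $y,y'$ satisfy $h_t(y)=h_t(y')$ for fewer than $m$ values of $t$.
\end{lemma}

\begin{proof}
Identify $\{0,1\}^k$ with the field of order $2^k$, and put $h_t(y)=\sum_{i=1}^m y_it^{i-1}$. A nonzero polynomial of degree less than $m$ has fewer than $m$ roots.
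\end{proof}

\subsection{Two dimensions}

The next construction follows the scheme of~\cite[Section~3]{CFLS}, with Theorem~\ref{thm:chi} as the new input. The second set may be far larger than the first, which is what allows the induction on the dimension.

\begin{proposition}\label{prop:2d}
If $m\ge2$ and $K\ge\lambda(m)$ are integers, then $\big(\lceil K^3/(72\lambda(m))\rceil,\,m\big)$ is $K$-solvable.
\end{proposition}

\begin{proof}
Put $b=\lfloor K/3\rfloor\ge K/6$ and $q=\lfloor K/\lambda(m)\rfloor\ge K/(2\lambda(m))$. It suffices to show that $(qb^2,m)$ is $K$-solvable. Let $Q=\{0,1\}^b$, $X=(Q^b)^q$ and $Y=\{0,1\}^m$. Write $x=(x^1,\dots,x^q)$ for $x\in X$. Encode the types on $Q^b$ injectively by strings of $3b$ bits, and take the maps $h_t\colon Y\to\{0,1\}^{3b}$ from Lemma~\ref{lem:RS}.

For a pair $e_X=\{x,x'\}$ in $X$, let $t(e_X)$ be the type of $\{x^i,(x')^i\}$, where $i$ is least with $x^i\ne(x')^i$. Color $Y$ by
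\[
\beta(y;e_X)=h_{t(e_X)}(y).
\]
For a pair $e_Y=\{y,y'\}$ in $Y$, let $S$ be the set of types $t$ with $h_t(y)=h_t(y')$. Since $|S|<m$, we can fix a proper coloring $\varphi$ of $\Gamma_S$ by strings of $\lambda(m)$ bits, depending only on $e_Y$. Color $X$ by
\[
\alpha(x;e_Y)=\big(\varphi(x^1),\dots,\varphi(x^q)\big).
\]
Both colorings use at most $K$ bits.

Consider a box $(e_X,e_Y)$. If $t(e_X)\notin S$, then $\beta$ separates it. Otherwise $x^i$ and $(x')^i$ are adjacent in $\Gamma_S$, and $\alpha$ separates it.
\end{proof}

\subsection{Each new dimension triples the exponent}

A separating coloring for $(K,m,\dots,m)$ lets its first coordinate act as if it had $K$-bit colors. The remaining coordinates can provide this service to both sides of Proposition~\ref{prop:2d} at once.

\begin{lemma}\label{lem:compose}
Let $j\ge1$. Suppose that $(a,m)$ is $K$-solvable and that the $j$-tuple $(K,m,\dots,m)$ is $k$-solvable. Then the $(j+1)$-tuple $(a,m,\dots,m)$ is $2k$-solvable.
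\end{lemma}

\begin{proof}
Let $X=\{0,1\}^a$ and $Y=Z_1=\dots=Z_{j-1}=\{0,1\}^m$. Let $\alpha(x;e_Y)$ and $\beta(y;e_X)$ form a separating coloring of $X,Y$ with values in $\{0,1\}^K$. Let $c_0,\dots,c_{j-1}$ form a separating coloring of $\{0,1\}^K,Z_1,\dots,Z_{j-1}$ with values in $\{0,1\}^k$.

Write a box in $X,Y,Z_1,\dots,Z_{j-1}$ as $(e_X,e_Y,g)$, where $g=(g_1,\dots,g_{j-1})$. Put
\[
p=\{\alpha(x;e_Y):x\in e_X\},\qquad p'=\{\beta(y;e_X):y\in e_Y\}.
\]
Define the new colors by
\begin{align*}
x\in X&\ \longmapsto\ c_0\big(\alpha(x;e_Y);g\big),\\
y\in Y&\ \longmapsto\ c_0\big(\beta(y;e_X);g\big),\\
z\in Z_i&\ \longmapsto\ \big(c_i(z;p,g_{-i}),\ c_i(z;p',g_{-i})\big).
\end{align*}
In the last line, an entry is the zero string if the corresponding set $p$ or $p'$ is a singleton. Each color depends only on the element being colored and on the pairs in the other coordinates.

At least one of $p,p'$ has two elements. Suppose it is $p$; the other case is the same. Some $c_i$ separates the box $(p,g)$. If $i=0$, the two elements of $e_X$ receive different new colors. If $i\ge1$, the two elements of $g_i$ do.
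\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $d$ and let $r$ be large. Put
\[
k=\lfloor2^{1-d}\log r\rfloor,\qquad m=k^{3^{d-1}},\qquad L=72\lambda(m)=O_d\big((\log\log r)^3\big).
\]
Then $k\ge L$. Define $a_1=k$ and $a_{j+1}=\lceil a_j^3/L\rceil$. By induction, $L\le a_j\le k^{3^{j-1}}$ and
\[
a_j\ge k^{3^{j-1}}L^{-(3^{j-1}-1)/2}.
\]
We claim that the $j$-tuple $(a_j,m,\dots,m)$ is $2^{j-1}k$-solvable. For $j=1$, use the identity map. Proposition~\ref{prop:2d} shows that $(a_{j+1},m)$ is $a_j$-solvable, so Lemma~\ref{lem:compose} gives the inductive step.

Since $a_d\le m$ and $2^{d-1}k\le\log r$, we obtain $f(r,d)>2^{a_d}$. The lower bound on $a_d$ gives the theorem.
\end{proof}

\subsection{Two colors}

Let $\Delta(m)$ be the least $d$ such that the $d$-tuple $(m,\dots,m)$ is $1$-solvable. The function $\Delta$ is nondecreasing, and $f(2,d)>2^m$ whenever $d\ge\Delta(m)$. The folklore hat-guessing strategy gives a first estimate.

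\begin{lemma}\label{lem:hat}
$\Delta(m)\le m$.
\end{lemma}

\begin{proof}
Index both the $m$ coordinates and the $m$ bit positions by $\mathbb Z/m\mathbb Z$. For each pair $e$ of strings, fix a position $\delta(e)$ at which they differ. Let $c_i(x;e_{-i})$ be the bit of $x$ in position $i-\sum_{j\ne i}\delta(e_j)$. For $i=\sum_j\delta(e_j)$ this position is $\delta(e_i)$, so the box is separated.
\end{proof}

\begin{lemma}\label{lem:rec}
For all large $m$, we have $\Delta(m)\le\Delta(\lfloor m^{2/3}\rfloor)+\Delta(\lambda(m^2))$.
\end{lemma}

\begin{proof}
Put $K=\lfloor m^{2/3}\rfloor$, $p=\Delta(K)$, $q=\Delta(\lambda(m^2))$ and $b=\lceil\sqrt m\,\rceil$. By Lemma~\ref{lem:hat}, $p\le m$ and $q=O(\log^3m)$. Hence $3bq\le K$ for large $m$. Embed $\{0,1\}^m$ in $Q^b$, where $Q=\{0,1\}^b$, and encode $q$-tuples of types injectively by strings of $K$ bits. Take the maps $h_t\colon\{0,1\}^m\to\{0,1\}^K$ from Lemma~\ref{lem:RS}.

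We color $p+q$ copies $Y_1,\dots,Y_p,X_1,\dots,X_q$ of $\{0,1\}^m$. Consider a box with pairs $g_i\subseteq Y_i$ and $e_i\subseteq X_i$.

Let $t\in\{0,1\}^K$ encode the types of $e_1,\dots,e_q$. In the $Y$-coordinates, replace every string by its image under $h_t$, and apply a fixed separating $2$-coloring of $p$ copies of $\{0,1\}^K$. If $h_t$ collapses some $g_j$ with $j\ne i$, use a constant color on $Y_i$.

Let $S$ be the set of all $t'\in\{0,1\}^K$ such that $h_{t'}$ collapses at least one of $g_1,\dots,g_p$. Then $|S|\le pm\le m^2$. Let $S_i$ be the set of $i$th entries of those tuples of types whose codes lie in $S$. Fix a proper coloring $\varphi_i$ of $\Gamma_{S_i}$ by strings of $\lambda(m^2)$ bits, depending only on $g_1,\dots,g_p$. In the $X$-coordinates, replace each $x\in X_i$ by $\varphi_i(x)$, and apply a fixed separating $2$-coloring of $q$ copies of $\{0,1\}^{\lambda(m^2)}$. Use the same convention for collapsed pairs.

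In both groups, the coloring of a coordinate does not depend on the pair chosen in that coordinate. If $t\notin S$, no $g_i$ collapses, and some $Y$-coordinate separates the box. If $t\in S$, each $e_i$ is an edge of $\Gamma_{S_i}$. Then no $e_i$ collapses, and some $X$-coordinate separates the box.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The map $m\mapsto\lfloor m^{2/3}\rfloor$ reduces $m$ to a constant in $O(\log\log m)$ steps. By Lemma~\ref{lem:rec} and monotonicity,
\[
\Delta(m)=O(\log\log m)\cdot\Delta\big(\lambda(m^2)\big).
\]
Let $\ell_i$ be the $i$-fold iterated logarithm of $m$. Apply this inequality four times. The successive new arguments of $\Delta$ are $\Theta(\ell_1^3),\dots,\Theta(\ell_4^3)$. Bounding the last term by Lemma~\ref{lem:hat} gives
\[
\Delta(m)=O(\ell_2\ell_3\ell_4\ell_5\cdot\ell_4^3)=o(\ell_2\ell_3^2).
\]
For $m=\lceil2^{2^{d/(\log d)^2}}\rceil$ the right side is $o(d)$. Hence $f(2,d)>2^m$ for large $d$.
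\end{proof}

\section{Cliques versus stars}

A separating coloring becomes a red/blue coloring when we keep one random color class from each of its maps. We first do this for grids.

\begin{proposition}\label{prop:grid}
If $2\le N<G(r)$ and $n\ge4r\ln N+1$, then $\gr(n)>N$. Consequently, if $\log\gr(n)=O(n^\theta)$ for some $0<\theta<1$, then $\log G(r)=O(r^{\theta/(1-\theta)})$.
\end{proposition}

\begin{proof}
Take an $r$-edge-coloring of $K_N\square K_N$ in which every rectangle has two opposite sides of different colors. For each pair of columns, independently choose a uniformly random color, and make red the edges of that color between the two columns. Do the same for each pair of rows. All other edges are blue.

There is no red rectangle. Within one row or column, the edges are red independently with probability $1/r$. The expected number of blue copies of $K_n$ is therefore at most
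\[
2N\binom Nn e^{-n(n-1)/(2r)}\le N^{n+1}N^{-2n}<1 .
\]
For the last assertion take $N=G(r)-1$, which gives $\log N=O((r\log N)^\theta)$.
\end{proof}

For complete hypergraphs we arrange the vertices in a binary tree, as was done for triples in~\cite{CFHMSV}. One extra random label rules out every red clique that does not have the shape of a box.

\begin{proposition}\label{prop:transfer}
Let $d\ge2$ and $m\ge1$. If $2^m<f(r,d)$ and $n\ge(2dmr)^{2d}$, then
\[
R\big(K_{2d}^{(2d-1)},S_n^{(2d-1)}\big)>2^m .
\]
\end{proposition}

\begin{proof}
Let $V=\{0,1\}^m$, and fix a separating $r$-coloring $c_1,\dots,c_d$ of $d$ copies of $V$.

Two elements of a set $E\subseteq V$ are \emph{twins in $E$} if some word is a prefix of both and of no other element of $E$. Distinct twin pairs are disjoint, and twins are consecutive in the lexicographic order on $E$. An element with no twin is \emph{single in $E$}.

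For nonempty $A\subseteq V$ and $x\notin A$, let $\pi(x,A)$ be the shortest prefix of $x$ that is not a prefix of any element of $A$. It arises from a prefix of an element of $A$ by changing the last bit. So the set $\Pi(A)$ of its possible values has size at most $|A|m$. For distinct $x,y\notin A$, the definitions give
\begin{equation}\label{eq:twin}
x,y\text{ are twins in }A\cup\{x,y\}\iff\pi(x,A)=\pi(y,A).
\end{equation}

For $|A|=2d-2$ and $x\notin A$, define $\gamma(x,A)\in[r]$ as follows. Suppose $A$ is a union of $d-1$ twin pairs of $A\cup\{x\}$. List these pairs and $x$ in lexicographic order. If $x$ is in place $i$ and the pairs form the tuple $e_{-i}$, put $\gamma(x,A)=c_i(x;e_{-i})$. In all other cases put $\gamma(x,A)=1$.

Give each $(2d-2)$-set $A$ an independent, uniformly random label $\xi(A)\in\Pi(A)\times[r]$. Color a $(2d-1)$-set $E$ red if
\[
\xi(E\setminus\{x\})=\big(\pi(x,E\setminus\{x\}),\ \gamma(x,E\setminus\{x\})\big)
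\quad\text{for every $x$ that is single in $E$.}
\]
Otherwise color it blue.

\smallskip
\emph{There is no red clique.} Let $|F|=2d$. It suffices to find distinct $x,y\in F$ such that, with $A=F\setminus\{x,y\}$, the vertex $x$ is single in $A\cup\{x\}$, the vertex $y$ is single in $A\cup\{y\}$, and
\[
(\pi(x,A),\gamma(x,A))\ne(\pi(y,A),\gamma(y,A)).
\]
Then $A\cup\{x\}$ and $A\cup\{y\}$ cannot both be red.

Suppose first that $F$ consists of $d$ twin pairs $e_1,\dots,e_d$, listed in lexicographic order. Some $c_i$ separates this box. Take $\{x,y\}=e_i$. The other pairs remain twins after $x$ or $y$ is removed, so the remaining vertex of $e_i$ is single. Moreover, $\gamma(x,A)\ne\gamma(y,A)$.

Otherwise, since $|F|$ is even, $F$ has two single vertices $x,y$. By \eqref{eq:twin}, $\pi(x,A)\ne\pi(y,A)$. Suppose that $x$ had a twin $u$ in $F\setminus\{y\}$, and let $P$ be the longest common prefix of $x$ and $u$. As $x$ is single in $F$, the elements of $F$ with prefix $P$ are exactly $x,u,y$. In the next position $y$ agrees with exactly one of $x,u$. That vertex is a twin of $y$ in $F$, a contradiction. So $x$ is single in $A\cup\{x\}$, and likewise $y$ is single in $A\cup\{y\}$.

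\smallskip
\emph{With positive probability there is no blue star.} Put $p=(2dmr)^{-(2d-3)}$ and $s=4m/p+1$. Then $s\ge2d$ and $2dms\le10dm^2/p\le n$. By the pigeonhole principle, a blue $S_n^{(2d-1)}$ with core $C$ has a set $B$ of $s$ vertices outside $C$ on which $\pi(\,\cdot\,,C)$ is constant.

Fix such sets $C$ and $B$. By \eqref{eq:twin}, any distinct $u,v\in B$ are twins in $C\cup\{u,v\}$. The color of this edge therefore depends only on labels of sets $(C\setminus\{x\})\cup\{u,v\}$ with $x\in C$. Different pairs $\{u,v\}$ use different labels. So these edges are colored independently, and each is red with probability at least $p$. All of them are blue with probability at most $e^{-ps(s-1)/2}=e^{-2ms}$. There are at most $2^{m(s+2d)}\le2^{2ms}$ choices of $(C,B)$, and a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Take $r=\lfloor n^{1/(4d)}\rfloor$, and let $m$ be the largest integer strictly below the bound on $\log f(r,d)$ in Theorem~\ref{thm:lower}. Since $m$ is polylogarithmic in $n$, we have $(2dmr)^{2d}\le n$ for large $n$. Now apply Proposition~\ref{prop:transfer}. For $\gr(n)$, take $d=2$ and apply Proposition~\ref{prop:grid} with $N=2^m$.
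\end{proof}

\section{The upper bound}

Let $r\ge2$, and suppose that two sets $X,Y$ of size $N$ have a separating $r$-coloring. Write $c_{xx'}\colon Y\to[r]$ for the map attached to the pair $\{x,x'\}\subseteq X$. For $y,y'\in Y$ and $x,x'\in X$, define
\[
\kappa_{yy'}(x,x')=
\begin{cases}
r\cdot\one[c_{xx'}(y)=c_{xx'}(y')],& x\ne x',\\
1,& x=x'.
\end{cases}
\]
The separating property has the following consequence.
\begin{itemize}
\item[$(*)$] For $y\ne y'$, the set $X$ can be partitioned into $r$ classes so that $\kappa_{yy'}(x,x')=0$ whenever $x\ne x'$ lie in the same class.
\end{itemize}

Let $n\in\{r+1,r+2\}$ be even. Choose $y,y'\in Y$ and $x_1,\dots,x_n\in X$ independently and uniformly. We identify a graph $F$ on $[n]$ with its edge set, and put
\[
Z(F)=\E\prod_{uv\in F}\kappa_{yy'}(x_u,x_v).
\]
Let $\mathcal B$ be the event that $y=y'$ or two of the $x_u$ coincide. Its probability is at most $\varepsilon:=n^2/N$. Outside $\mathcal B$, two of the $x_u$ lie in the same class of $(*)$, because $n>r$. Hence
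\begin{equation}\label{eq:Zupper}
Z(K_n)\le\varepsilon\, r^{\binom n2}.
\end{equation}
Shelah's argument corresponds to the estimate $Z(K_n)\ge1$. We show that $(*)$ forces an extra factor of almost $2$ for each edge. We use positive semidefiniteness to turn a deficit into an excess, an idea from the work of Kelley and Meka~\cite{KM}.

\begin{lemma}\label{lem:reflect}
If $F'\subseteq F$, then $Z(F)\ge Z(F')$ and
\[
Z(F)\ge\E\prod_{uv\in F'}\kappa_{yy'}(x_u,x_v)\prod_{uv\in F\setminus F'}\big(2-\kappa_{yy'}(x_u,x_v)\big).
\]
\end{lemma}

\begin{proof}
Fix $x_1,\dots,x_n$, and consider the $Y\times Y$ matrix $H_{uv}(y,y')=\kappa_{yy'}(x_u,x_v)-1$. It is positive semidefinite. Indeed, it is zero if $x_u=x_v$. Otherwise, for any real vector $(a_y)$, the Cauchy--Schwarz inequality gives
\[
\sum_{y,y'}a_ya_{y'}H_{uv}(y,y')
=r\sum_{i=1}^r\Big(\sum_{y:\,c_{x_ux_v}(y)=i}a_y\Big)^2-\Big(\sum_ya_y\Big)^2\ge0 .
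\]
The matrix with entries $1+H_{uv}(y,y')$ is then positive semidefinite as well. By the Schur product theorem, every entrywise product of these matrices is positive semidefinite, and so has nonnegative average. Therefore the polynomial
\[
P(z)=\E_{y,y'}\prod_{uv\in F'}\big(1+H_{uv}(y,y')\big)\prod_{uv\in F\setminus F'}\big(1+zH_{uv}(y,y')\big)
\]
has nonnegative coefficients. Thus $P(1)\ge P(0)$ and $P(1)\ge P(-1)$. Averaging over $x_1,\dots,x_n$ gives both claims.
\end{proof}

The product in Lemma~\ref{lem:reflect} can be negative. When $F\setminus F'$ is complete bipartite with even sides, it can nevertheless be restricted to one class of $(*)$. This uses the positivity familiar from graph norms~\cite{Ha}.

\begin{lemma}\label{lem:merge}
Let $F$ be a complete multipartite graph on $[n]$, with two parts $A,B$ of even sizes $a,b$. Let $F'$ be obtained by merging $A$ and $B$ into one part. Then
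\[
Z(F)\ge2^{ab}\Big(r^{-(a+b)}Z(F')-\varepsilon\, r^{|F'|}\Big).
\]
\end{lemma}

\begin{proof}
Fix $y,y'$ and all $x_v$ with $v\notin A\cup B$. Write $\kappa=\kappa_{yy'}$ and $g=2-\kappa$. Let $W\ge0$ be the product of $\kappa(x_u,x_v)$ over the edges $uv\in F$ that avoid $A\cup B$. Put
\[
w(x)=\prod_{v\notin A\cup B}\kappa(x,x_v)\ge0 .
\]
Then $\prod_{uv\in F'}\kappa(x_u,x_v)=W\prod_{u\in A\cup B}w(x_u)$.

For nonnegative functions $w_1,w_2$ on $X$, define
\begin{align*}
T(w_1,w_2)&=\E_{(x_u)_{u\in A\cup B}}\ \prod_{u\in A}w_1(x_u)\prod_{v\in B}w_2(x_v)\prod_{u\in A,\,v\in B}g(x_u,x_v)\\
&=\E_{(x_u)_{u\in A}}\ \prod_{u\in A}w_1(x_u)\,\Big(\E_{x}\,w_2(x)\prod_{u\in A}g(x_u,x)\Big)^{b}.
\end{align*}
Since $b$ is even, $T$ is nonnegative and nondecreasing in $w_1$. Since $a$ is even, it is also nondecreasing in $w_2$. Lemma~\ref{lem:reflect} says that $Z(F)\ge\E[W\,T(w,w)]$, where we now average over the fixed variables.

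If $y\ne y'$, choose a class $I$ from $(*)$ with $\E_x[w(x)\one_I(x)]\ge r^{-1}\E_xw(x)$. On $I\times I$, the function $g$ equals $2$ off the diagonal and $1$ on it. Hence
\[
T(w,w)\ge T(w\one_I,w\one_I)\ge2^{ab}\,\E_{(x_u)_{u\in A\cup B}}\Big[\one_{\mathcal B^c}\prod_{u\in A\cup B}w(x_u)\one_I(x_u)\Big].
\]
If $y=y'$, put $I=X$. The inequality still holds, as its right side is zero. In both cases $I$ depends only on the fixed variables.

Multiply by $W$ and average over the fixed variables. Removing the factor $\one_{\mathcal B^c}$ changes the resulting expectation by at most $\varepsilon r^{|F'|}$. Without that factor, the expectation equals
\[
\E\Big[W\big(\E_x\,w(x)\one_I(x)\big)^{a+b}\Big]\ge r^{-(a+b)}\,\E\Big[W\big(\E_xw(x)\big)^{a+b}\Big]=r^{-(a+b)}Z(F').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $\Lambda=2^n r^{n\lceil\log n\rceil}$, and suppose for a contradiction that
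\begin{equation}\label{eq:assume}
N>n^2\Lambda\,(r/2)^{\binom n2}.
\end{equation}
Since $r\ge2$, every graph $F$ on $[n]$ then satisfies
\begin{equation}\label{eq:err}
\varepsilon\, r^{|F|}<2^{|F|}/\Lambda .
\end{equation}

Let $F_0$ be a complete multipartite graph on $[n]$ with all parts of size $2$. Merge its parts in rounds. In each round, pair up the current parts, leaving at most one unpaired, and merge the pairs one at a time. This gives graphs $F_0\supset F_1\supset\dots\supset F_t=\emptyset$, with $t=n/2-1$, and all parts have even size throughout. Let $s_i$ be the size of the part created at step $i$. There are at most $\lceil\log n\rceil$ rounds, so $\sum_is_i\le n\lceil\log n\rceil$. Put
\[
\Lambda_i=\prod_{j=i+1}^t\big(2r^{s_j}\big)\le2^{-n/2}\Lambda .
\]

We show by downward induction that $Z(F_i)\ge2^{|F_i|}/\Lambda_i$. For $i=t$ both sides equal $1$. If the claim holds for some $i\ge1$, then Lemma~\ref{lem:merge} and \eqref{eq:err} give
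\[
Z(F_{i-1})\ge2^{|F_{i-1}|-|F_i|}\Big(\frac{2\cdot2^{|F_i|}}{\Lambda_{i-1}}-\frac{2^{|F_i|}}{\Lambda}\Big)\ge\frac{2^{|F_{i-1}|}}{\Lambda_{i-1}} .
\]
Since $|F_0|=\binom n2-n/2$, Lemma~\ref{lem:reflect} and \eqref{eq:err} now yield
\[
Z(K_n)\ge Z(F_0)\ge2^{\binom n2}/\Lambda>\varepsilon\, r^{\binom n2}.
\]
This contradicts \eqref{eq:Zupper}, so \eqref{eq:assume} is false. Taking $N=G(r)-1$ and using $n\le r+2$, we conclude that
\[
G(r)\le1+n^2\Lambda\,(r/2)^{\binom n2}=(r/2)^{\binom{r+1}2}\,2^{O(r\log^2r)}.\qedhere
\]
\end{proof}

\end{document}
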